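\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\mods}{\mathsf{mod}\,}
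\newcommand{\Filt}{\mathsf{Filt}}

\title[Completability of Semibrick Pairs]{Completability of Semibrick Pairs: A Sharp Bound for Arbitrary Algebras and Counterexamples in Full Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard and Hanson proved that, over a $\tau$-tilting finite algebra with at most three simple modules, the completability of a semibrick pair can be tested two bricks at a time. We prove that over every finite-dimensional algebra with $n$ simple modules it can be tested $n-1$ bricks at a time. In particular, their theorem holds without $\tau$-tilting finiteness. The bound $n-1$ is optimal for every preprojective algebra of type A, D, or E with $n\geq 3$. We also disprove their conjecture that, over a $\tau$-tilting finite algebra, a semibrick pair is completable when its size equals the rank of the wide subcategory it generates, and we prove a corrected criterion. Finally, we show that the largest size of a semibrick pair over a $\tau$-tilting finite algebra with $n$ simple modules is $2n-O(\sqrt n)$.
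\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $K$ and a nonzero finite-dimensional $K$-algebra $\Lambda$. Write $\mods\Lambda$ for its category of finite-dimensional right modules, $\Db(\mods\Lambda)$ for the bounded derived category, and $\rk(\Lambda)$ for the number of simple modules. Objects are always counted up to isomorphism. A \emph{brick} is an object whose endomorphisms form a division algebra, and a \emph{semibrick} is a set of bricks in $\mods\Lambda$ with no nonzero morphisms between distinct members. Two semibricks $\D$ and $\U$ with $\Hom_\Lambda(\D,\U)=0=\Ext^1_\Lambda(\D,\U)$ form a \emph{semibrick pair} $\D\sqcup\U[1]$. The semibrick pairs which generate $\Db(\mods\Lambda)$ as a thick subcategory are the \emph{2-term simple minded collections}. This paper asks how many bricks must be examined at once in order to recognize a subset of such a collection.

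\begin{define}\label{def:kwise}
Let $\X$ be a semibrick pair and let $k\geq 0$.
\begin{enumerate}
\item $\X$ is \emph{completable} if it is a subset of a 2-term simple minded collection.
\item $\X$ is \emph{$k$-wise completable} if each of its subsets with at most $k$ elements is completable.
\item $\Lambda$ has the \emph{$k$-wise completability property} if all of its $k$-wise completable semibrick pairs are completable.
\end{enumerate}
For $k=2$ we say \emph{pairwise}.
\end{define}

Hanson and Igusa showed that the pairwise property holds for Nakayama algebras \cite{HI_picture} and fails for certain gentle algebras \cite{HI_smc}. Our starting point is the paper \cite{BH} of Barnard and Hanson. They prove the pairwise property for $\tau$-tilting finite algebras of rank at most $3$ \cite[Theorem~1]{BH}, and they show that it fails for Dynkin preprojective algebras of rank at least $4$ \cite[Theorem~4]{BH}. In \cite[Section~8]{BH} they conjecture that the following hold for each semibrick pair $\X=\D\sqcup\U[1]$ over a $\tau$-tilting finite algebra. Here $\W(\X)$ is the smallest wide subcategory containing $\D\cup\U$, and its rank is its number of simple objects.
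\begin{enumerate}
\item[(C1)] If $|\X|=\rk(\Lambda)$, then $\X$ is a 2-term simple minded collection.
\item[(C2)] $\X$ is completable if and only if $\rk\,\W(\X)=|\X|$.
\end{enumerate}
They prove (C1) when $|\D|=1$ or $|\U|=1$ and for preprojective algebras of type A, and they prove (C2) when $|\X|\leq 3$. Hara and Wemyss later proved (C1) for all silting-discrete algebras over $\mathbb{C}$ \cite[Corollary~6.13]{HW}.

\subsection{Organization and Main Results}

Section~\ref{sec:motivation} places the problem in context, and Section~\ref{sec:background} collects the results we need on simple minded collections, mutation, and wide subcategories. Our main theorem, proved in Section~\ref{sec:corank}, removes both hypotheses from \cite[Theorem~1]{BH}.

\begin{thmIntro}[Corollary~\ref{cor:main}]\label{A}
Let $\Lambda$ be any finite-dimensional algebra, and let $n=\rk(\Lambda)$. A semibrick pair which has a completable subset with $n-1$ elements is completable. Thus $\Lambda$ has the $(n-1)$-wise completability property. In particular, every finite-dimensional algebra of rank at most $3$ has the pairwise completability property.
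\end{thmIntro}

In the same section we deduce a corrected form of (C2).

\begin{thmIntro}[Theorem~\ref{thm:flag}]\label{B}
A semibrick pair $\X$ over a $\tau$-tilting finite algebra is completable if and only if its elements can be ordered as $X_1,\ldots,X_r$ so that $\rk\,\W(\{X_1,\ldots,X_k\})=k$ for all $k\leq r$. In this case every ordering has this property.
\end{thmIntro}

Section~\ref{sec:preproj} shows that Theorem~\ref{A} is sharp. The case $k=2$ of the next result is \cite[Theorem~4]{BH}.

\begin{thmIntro}[Theorem~\ref{thm:preproj}]\label{C}
Let $\Pi$ be a preprojective algebra of type $A_n$, $D_n$, or $E_n$, and let $k\geq 1$. Then $\Pi$ has the $k$-wise completability property if and only if $k\geq n-1$.
\end{thmIntro}

In Section~\ref{sec:full} we disprove (C1) and (C2), and we measure how badly they fail.

\begin{thmIntro}[Theorems~\ref{thm:counter} and~\ref{thm:size}]\label{Dthm}\
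\begin{enumerate}
\item For all $d,u\geq 2$ there is a representation-finite gentle algebra $\Lambda$ of rank $d+u$ with a non-completable semibrick pair $\X=\D\sqcup\U[1]$ such that $|\D|=d$, $|\U|=u$, and $\W(\X)=\mods\Lambda$.
\item Let $s(n)$ be the largest size of a semibrick pair over a $\tau$-tilting finite $K$-algebra of rank $n$. Then $2n-5\sqrt n\leq s(n)\leq 2n-4$ for all $n\geq 4$.
\end{enumerate}
\end{thmIntro}

The conjectures remain false if one also assumes that the dimension vectors of the bricks form a basis of $\mathbb{Z}^n$; see Example~\ref{ex:basis}.

\begin{rem}
Pairwise completability in \cite{BH} tests only the subsets $\{S,T[1]\}$ with $S\in\D$ and $T\in\U$. For $\tau$-tilting finite algebras this agrees with Definition~\ref{def:kwise}, by Theorem~\ref{thm:finite}(1). In general the test is vacuous when $\D$ or $\U$ is empty, so that a single regular brick over the Kronecker algebra passes it without being completable. When $\D$ and $\U$ are both nonempty, the rank $3$ statement of Theorem~\ref{A} holds with either definition, since one completable subset of size $2$ suffices.
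\end{rem}

\section{Motivation}\label{sec:motivation}

\subsection{Picture spaces}
The pairwise property arose in \cite{HI_picture} as one of the conditions ensuring that the picture space of an algebra is locally CAT(0), and hence aspherical. Picture spaces are now studied for all finite-dimensional algebras; see \cite{borve} for a recent account. This is one reason to seek completability results which do not assume $\tau$-tilting finiteness.

\subsection{Lattices of torsion classes}
Over a $\tau$-tilting finite algebra, the 2-term simple minded collections record the bricks which label the lower and upper cover relations at a torsion class \cite{asai,BCZ}. For a Dynkin preprojective algebra, the lattice of torsion classes is the weak order on the Weyl group \cite{mizuno}. Theorem~\ref{C} therefore computes a Helly number. A family of prescribed lower and upper labels occurs at a common element of the weak order as soon as each subfamily with at most $n-1$ members does, and for $n\geq 3$ no smaller number works.

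\subsection{Completion in the derived category}
One can also try to enlarge a set of objects to a simple minded collection which need not be 2-term. Hara and Wemyss \cite{HW} show that over a silting-discrete algebra the obvious vanishing conditions suffice. They mutate a collection until a given object has cohomology in a single degree, and silting-discreteness makes this process stop. Jin \cite{jin} identifies, under approximation hypotheses, the collections containing a set $\Z$ with the collections in the Verdier quotient by $\Z$. The possible relevance of his work to (C2) is pointed out in \cite[Section~8]{BH}.

Our proof of Theorem~\ref{A} draws on both papers. We compare the extreme cohomologies of an object, following the strategy of Hara and Wemyss, while iterating the shift functor of Jin's quotient. The new point is that, when only one object is missing from $\Z$, this process stops for every algebra.

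\section{Background}\label{sec:background}

For a set $\mathcal{C}$ of objects of $\mods\Lambda$ or of $\Db(\mods\Lambda)$, let $\Filt(\mathcal C)$ be the smallest extension-closed full subcategory containing $\mathcal{C}$ and $0$. The class of an object $X$ in the Grothendieck group $K_0(\mods\Lambda)\cong\mathbb{Z}^{\rk(\Lambda)}$ is written $[X]$.

\subsection{Simple minded collections}

A set $\X$ of bricks in $\Db(\mods\Lambda)$ is a \emph{pre-simple minded collection} if $\Hom(X,X'[m])=0$ for $X,X'\in\X$ whenever $m<0$, and also when $m=0$ and $X\neq X'$. It is a \emph{simple minded collection} if it also generates $\Db(\mods\Lambda)$ as a thick subcategory. The semibrick pairs are exactly the pre-simple minded collections contained in $\mods\Lambda\cup(\mods\Lambda)[1]$.

\begin{thm}\label{thm:KY}
Let $\Y$ be a simple minded collection in $\Db(\mods\Lambda)$.
\begin{enumerate}
\item \cite[Section~5 and Theorem~6.1]{KY} The subcategories
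\[\sD^{\leq 0}_\Y=\Filt\{Y[j]:Y\in\Y,\ j\geq 0\},\qquad \sD^{\geq 0}_\Y=\Filt\{Y[j]:Y\in\Y,\ j\leq 0\}\]
form a bounded t-structure. Its heart $\HH_\Y=\Filt(\Y)$ is equivalent to the module category of a finite-dimensional algebra, and $\Y$ is the set of simple objects of $\HH_\Y$. In particular, the classes of the objects of $\Y$ form a basis of $K_0(\mods\Lambda)$, and $|\Y|=\rk(\Lambda)$.
\item \cite[Remark~4.11]{BY} If the ordinary cohomology of each object of $\Y$ is concentrated in degrees $-1$ and $0$, then $\Y\subseteq\mods\Lambda\cup(\mods\Lambda)[1]$. That is, $\Y$ is 2-term.
\end{enumerate}
\end{thm}

We put $\sD_\Y^{\leq j}=\sD_\Y^{\leq 0}[-j]$ and $\sD_\Y^{\geq j}=\sD_\Y^{\geq 0}[-j]$, and we write $H^j_\Y$ for the cohomology functors with values in $\HH_\Y$. As for any t-structure, $\Ext^1_{\HH_\Y}(V,V')\cong\Hom(V,V'[1])$ for $V,V'\in\HH_\Y$, and
\begin{equation}\label{eq:t}
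\Hom(V,V')\cong\Hom(H^0_\Y V,H^0_\Y V')\qquad\text{for }V\in\sD^{\leq 0}_\Y,\ V'\in\sD^{\geq 0}_\Y.
\end{equation}

\subsection{Mutation}

We need right mutation at several objects at once. This construction is known: see \cite{KY} for one object, \cite{BDH} for 2-term collections, and \cite{BCPW,asai_mut} in general. We prove it in the form we will use.

\begin{lem}\label{lem:mut}
Let $\Y$ be a simple minded collection and let $\Z\subseteq\Y$. For each $Y\in\Y\setminus\Z$ there is a short exact sequence $Y\hookrightarrow E_Y\twoheadrightarrow R_Y$ in $\HH_\Y$, with $R_Y\in\Filt(\Z)$, such that the following hold.
\begin{enumerate}
\item $\Hom(Z,R_Y)\cong\Hom(Z,Y[1])$ for all $Z\in\Z$.
\item $\End(E_Y)$ is isomorphic to a subalgebra of $\End(Y)$.
\item $\mu_\Z(\Y):=\Z[-1]\cup\{E_Y:Y\in\Y\setminus\Z\}$ is a simple minded collection.
\item Suppose $\Y=\D\sqcup\U[1]$ is 2-term and $\Z=\U'[1]$ with $\U'\subseteq\U$. Then $\mu_\Z(\Y)$ is 2-term. For $S\in\D$, the object $E_S$ is the cone of a map $g:N\to S$ with $N\in\Filt(\U')$. Either $g$ is injective and $E_S=\operatorname{coker}g$, or $g$ is surjective and $E_S=(\ker g)[1]$.
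\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the injective envelope of $Y$ in $\HH_\Y$. Let $R_Y$ be the largest subobject of $I/Y$ which lies in the Serre subcategory $\Filt(\Z)$, and let $E_Y\subseteq I$ be its preimage. Fix $Z\in\Z$. Since $I$ has socle $Y$, we have $\Hom(Z,I)=0=\Hom(Z,E_Y)$. Therefore
\[\Hom(Z,R_Y)=\Hom(Z,I/Y)\cong\Ext^1_{\HH_\Y}(Z,Y),\]
which is (1). The maximality of $R_Y$ also gives $\Ext^1_{\HH_\Y}(Z,E_Y)\cong\Hom(Z,I/E_Y)=0$.

A morphism $E_Y\to E_{Y'}$ restricts to a morphism $Y\to Y'$ of socles. If the restriction vanishes, then the morphism factors through $R_Y$, and so it is zero because $\Hom(\Z,E_{Y'})=0$. This proves (2). It also shows that the objects $E_Y$ are bricks with no nonzero morphisms between distinct ones.

We have seen that $\Hom(Z[-1],E_Y[m])=0$ for $m=0,-1$. The other vanishing conditions in (3) hold because $\Z\subseteq\Y$ and because a heart has no negative extensions. The thick subcategory generated by $\mu_\Z(\Y)$ contains $\Y$, so (3) follows.

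In (4), all objects of $\HH_\Y$ have ordinary cohomology in degrees $-1$ and $0$, and $\Z[-1]=\U'$ consists of modules. So $\mu_\Z(\Y)$ is 2-term by Theorem~\ref{thm:KY}(2). With $N=R_S[-1]$ we have a triangle $N\xrightarrow{g}S\to E_S\to N[1]$. The cohomologies of $E_S$ are $\ker g$ and $\operatorname{coker}g$, and one of them must vanish.
\end{proof}

\subsection{Wide subcategories}

A subcategory of $\mods\Lambda$ is \emph{wide} if it is closed under kernels, cokernels, and extensions. By \cite{ringel}, the wide subcategories are precisely the categories $\Filt(\D)$ with $\D$ a semibrick, and $\D$ is then the set of simple objects. A wide subcategory which contains $r$ modules with linearly independent classes has rank at least $r$.

The algebra $\Lambda$ is \emph{$\tau$-tilting finite} if it has finitely many bricks or, equivalently, finitely many 2-term simple minded collections \cite{DIJ,asai}.

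\begin{thm}\label{thm:finite}
Let $\Lambda$ be $\tau$-tilting finite and let $\W\subseteq\mods\Lambda$ be wide.
\begin{enumerate}
\item \cite{DIJ,asai} For every semibrick $\D$, both $\D$ and $\D[1]$ are completable.
\item \cite{jasso,DIRRT} $\W$ is equivalent to $\mods\Lambda_\W$ for a $\tau$-tilting finite algebra $\Lambda_\W$.
\item \cite[Theorem~3.9]{HI_smc}, \cite[Section~4]{BH} A semibrick pair whose bricks lie in $\W$ is completable over $\Lambda$ if and only if it is completable over $\Lambda_\W$.
\end{enumerate}
\end{thm}

Item (3) combines two facts. Hanson and Igusa prove that completability is equivalent to mutation compatibility. Barnard and Hanson observe that mutations of semibrick pairs, which involve only approximations, kernels, cokernels, and extensions, are the same in $\W$ as in $\mods\Lambda$.

The next statement is the known half of (C2); see \cite[Sections~4 and~8]{BH}.

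\begin{prop}\label{prop:rank}
If $\Lambda$ is $\tau$-tilting finite and $\X$ is completable, then $\rk\,\W(\X)=|\X|$.
\end{prop}

\begin{proof}
Let $\X=\D\sqcup\U[1]$ lie in the 2-term simple minded collection $\Y$. If $\U=\emptyset$, then $\W(\X)=\Filt(\D)$ has rank $|\X|$. Otherwise put $\Y'=\mu_{\U[1]}(\Y)$ and $\X'=\U\cup\{E_S:S\in\D\}\subseteq\Y'$. A wide subcategory which contains two terms of a short exact sequence contains the third, so $\W(\X')=\W(\X)$ by Lemma~\ref{lem:mut}(4). Also $|\X'|=|\X|$.

The triangles $R_Y[-1]\to Y\to E_Y\to R_Y$ show that $\sD^{\leq0}_\Y\subseteq\sD^{\leq 0}_{\Y'}$. The inclusion is strict, since the objects of $\U$ lie only in the second category. There are finitely many 2-term simple minded collections, so after repeating this step finitely many times we reach the case $\U=\emptyset$.
\end{proof}

\section{Semibrick pairs with a completable subset of corank one}\label{sec:corank}

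In this section we prove Theorem~\ref{A} and deduce Theorem~\ref{B}. The mutations we use need not stay 2-term, so we work with arbitrary simple minded collections.

\subsection{Proof of Theorem~\ref{A}}

Here $\Lambda$ is any finite-dimensional algebra, and $n=\rk(\Lambda)$.

\begin{lem}\label{lem:max}
A simple minded collection $\Y$ is not properly contained in any pre-simple minded collection.
\end{lem}

\begin{proof}
An additional object $V$ would satisfy $\Hom(\sD^{\leq0}_\Y,V)=0=\Hom(V,\sD^{\geq0}_\Y)$. The first equality gives $V\in\sD^{\geq 1}_\Y$, and the second then gives $V=0$.
\end{proof}

\begin{lem}\label{lem:straddle}
Let $\Y=\Z\sqcup\{Y\}$ be a simple minded collection and let $\Z\sqcup\{X\}$ be a pre-simple minded collection. Suppose $X\notin\sD^{\geq1}_\Y$, and let $a\leq 0$ be the least integer with $H^a_\Y X\neq0$.
\begin{enumerate}
\item $Y$ is a subobject of $H^a_\Y X$.
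\item If also $X\notin\sD^{\leq-1}_\Y$, then $X\cong Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $Z\in\Z$, equation \eqref{eq:t} gives $\Hom(Z,H^a_\Y X)\cong\Hom(Z,X[a])$, and this is zero because $a\leq 0$. So every simple subobject of $H^a_\Y X$ is isomorphic to $Y$.

(2) Let $b$ be the greatest integer with $H^b_\Y X\neq 0$. By assumption $b\geq0$. For $Z\in\Z$ we then have $\Hom(H^b_\Y X,Z)\cong\Hom(X[b],Z)=0$, so $Y$ is a quotient of $H^b_\Y X$. Together with (1), this gives a nonzero morphism
\[f:H^b_\Y X\twoheadrightarrow Y\hookrightarrow H^a_\Y X.\]
By \eqref{eq:t}, it follows that $\Hom(X[b],X[a])\neq0$. Since $X$ has no negative self-extensions, $a=b=0$. Thus $X\in\HH_\Y$, and $f$ is a nonzero endomorphism of the brick $X$. It is therefore invertible, and its image is $Y$.
\end{proof}

\begin{thm}\label{thm:corank}
Let $\Z$ be a subset with $n-1$ elements of a simple minded collection in $\Db(\mods\Lambda)$. Then every pre-simple minded collection which properly contains $\Z$ is a simple minded collection.
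\end{thm}

\begin{proof}
Let $\Y_0=\Z\sqcup\{Y_0\}$ be a simple minded collection and let $\Z\sqcup\{X\}$ be a pre-simple minded collection. By Lemma~\ref{lem:max}, it suffices to prove that $\Z\sqcup\{X\}$ is a simple minded collection.

The duality $\Hom_K(-,K)$ between $\Db(\mods\Lambda)$ and $\Db(\mods\Lambda^{\mathrm{op}})$ preserves simple minded and pre-simple minded collections. It sends $\sD^{\geq1}_{\Y_0}$ to the category $\sD^{\leq-1}$ of the dual collection. Since $\sD^{\leq -1}\cap\sD^{\geq 1}=0$, we may assume that $X\notin\sD^{\geq1}_{\Y_0}$. Let $a\leq0$ be the least integer with $H^a_{\Y_0}X\neq0$.

Define simple minded collections $\Y_m=\Z\sqcup\{Y_m\}$ for $m\geq0$ by $\Y_{m+1}=\mu_\Z(\Y_m)[1]$. Lemma~\ref{lem:mut} provides triangles
\begin{equation}\label{eq:step}
R_m\to Y_m[1]\to Y_{m+1}\to R_m[1],\qquad R_m\in\Filt(\Z).
\end{equation}
In particular $Y_m[1]\in\Filt(\Y_{m+1})$, and so
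\begin{equation}\label{eq:aisle}
\sD^{\leq-1}_{\Y_m}\subseteq\sD^{\leq0}_{\Y_{m+1}}.
\end{equation}

We claim that $X\notin\sD^{\leq-1}_{\Y_m}$ for $m=-a$. Let $\mathcal{C}$ be the class of objects $V$ for which $Y_0$ is not a composition factor of $H^a_{\Y_0}V$. This class is closed under extensions, by the long exact cohomology sequence. It contains all shifts of objects of $\Z$, and it contains $Y_0[j]$ for $j\neq-a$. By \eqref{eq:step} and induction, $Y_m$ is an iterated extension of $Y_0[m]$ and shifts of objects of $\Z$. Hence $Y_{-a}[j]\in\mathcal C$ for all $j\geq1$, which gives $\sD^{\leq-1}_{\Y_{-a}}\subseteq\mathcal{C}$. On the other hand, $X\notin\mathcal{C}$ by Lemma~\ref{lem:straddle}(1). This proves the claim.

Now let $m\geq0$ be least with $X\notin\sD^{\leq-1}_{\Y_m}$. Then also $X\notin\sD^{\geq1}_{\Y_m}$. For $m=0$ this is our assumption, and for $m>0$ it holds because $X$ is a nonzero object of $\sD^{\leq0}_{\Y_m}$ by \eqref{eq:aisle}. Lemma~\ref{lem:straddle}(2) now gives $X\cong Y_m$, so that $\Z\sqcup\{X\}=\Y_m$.
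\end{proof}

\begin{cor}[Theorem~\ref{A}]\label{cor:main}
A semibrick pair $\X$ which has a completable subset with $n-1$ elements is completable. Consequently $\Lambda$ has the $k$-wise completability property for all $k\geq n-1$.
\end{cor}

\begin{proof}
If $\X$ equals the given subset, there is nothing to prove. Otherwise $\X$ is a simple minded collection by Theorem~\ref{thm:corank}, and it is 2-term because it is a semibrick pair. For the second statement, let $\X$ be $k$-wise completable with $k\geq n-1$. If $|\X|\leq k$, then $\X$ is completable by definition. If not, the first statement applies.
\end{proof}

\begin{cor}\label{cor:upper}
Let $\Lambda$ be $\tau$-tilting finite. If $\D\sqcup\U[1]$ is a non-completable semibrick pair, then $|\D|\leq n-2$ and $|\U|\leq n-2$. Hence every semibrick pair has at most $\max(n,2n-4)$ elements.
\end{cor}

\begin{proof}
All subsets of $\D$ and of $\U[1]$ are completable by Theorem~\ref{thm:finite}(1). By Corollary~\ref{cor:main}, none of them has $n-1$ elements. A completable pair has at most $n$ elements.
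\end{proof}

\subsection{Completability and wide subcategories}

We say that $\D\sqcup\U[1]$ \emph{lies in} a wide subcategory $\W$ if $\D\cup\U\subseteq\W$.

\begin{thm}[Theorem~\ref{B}]\label{thm:flag}
For a semibrick pair $\X$ over a $\tau$-tilting finite algebra $\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\X$ is completable.
\item $\rk\,\W(\X')=|\X'|$ for every subset $\X'\subseteq\X$.
\item There is an ordering $X_1,\ldots,X_r$ of $\X$ such that, for each $k\leq r$, the pair $\X_k=\{X_1,\ldots,X_k\}$ lies in a wide subcategory of rank at most $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Subsets of completable pairs are completable, so (1) implies (2) by Proposition~\ref{prop:rank}. Clearly (2) implies (3), for any ordering.

Assume (3). We show by induction that each $\X_k$ is completable, starting from $\X_0=\emptyset$. Let $k\geq1$, and let $\X_k$ lie in a wide subcategory $\W$ of rank $m$, where $1\leq m\leq k$. By induction and Theorem~\ref{thm:finite}(3), the pair $\X_{k-1}$ is completable over $\Lambda_\W$. It has $k-1\geq m-1$ elements. Corollary~\ref{cor:main}, applied to $\Lambda_\W$, shows that $\X_k$ is completable over $\Lambda_\W$. By Theorem~\ref{thm:finite}(3) again, it is completable over $\Lambda$.
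\end{proof}

The following special case is used in the next section. It can also be derived from the results of \cite[Section~4]{BH}.

\begin{cor}\label{cor:one}
Let $\X=\D\sqcup\U[1]$ be a semibrick pair over a $\tau$-tilting finite algebra, with $|\D|\leq1$ or $|\U|\leq1$. If $\X$ lies in a wide subcategory of rank $|\X|$, then $\X$ is completable.
\end{cor}

\begin{proof}
List the larger of the two semibricks first. Any $k$ of its bricks generate a wide subcategory of rank $k$, so Theorem~\ref{thm:flag}(3) holds.
\end{proof}

\section{\texorpdfstring{$k$}{k}-wise completability for preprojective algebras}\label{sec:preproj}

In this section we prove Theorem~\ref{C} with one construction for all types. Let $\Delta$ be a Dynkin diagram of type $A_n$, $D_n$, or $E_n$, with Weyl group $W$, simple roots $\alpha_j$, and simple reflections $s_j$. Let $\Pi$ be its preprojective algebra. This algebra is $\tau$-tilting finite \cite{mizuno}; see also \cite{DIRRT}.

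We identify $K_0(\mods\Pi)$ with the root lattice by sending the simple modules to the simple roots. The $W$-invariant form $(-,-)$ on this lattice is even and positive definite, and the roots are exactly the vectors $\beta$ with $(\beta,\beta)=2$. We use Crawley-Boevey's formula \cite[Lemma~1]{CB}: for $M,N\in\mods\Pi$,
\begin{equation}\label{eq:CB}
\dim\Ext^1_\Pi(M,N)=\dim\Hom_\Pi(M,N)+\dim\Hom_\Pi(N,M)-([M],[N]).
\end{equation}
Its terms are unchanged by field extension, so it holds over any field.

The next lemma is a form of Mizuno's classification \cite{mizuno}.

\begin{lem}\label{lem:weyl}
For each $w\in W$ there is a 2-term simple minded collection $\{Y_j:j\in\Delta\}$ with $[Y_j]=w\alpha_j$ and $\End(Y_j)=K$ for all $j$.
\end{lem}

\begin{proof}
We use downward induction on the length of $w$. For the longest element, take the shifts by $[1]$ of the simple modules, suitably indexed. Otherwise choose $i$ so that $u=ws_i$ is longer than $w$, and let $\Y=\{Y_j\}$ be a collection for $u$. The root $u\alpha_i=-w\alpha_i$ is negative, so $Y_i=T[1]$ for a module $T$ with $[T]=w\alpha_i$. By \eqref{eq:CB}, $\Ext^1_\Pi(T,T)=0$.

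Apply Lemma~\ref{lem:mut} with $\Z=\{T[1]\}$. For $j\neq i$, the object $R_{Y_j}$ is a direct sum of $e_j=\dim\Hom(T,Y_j)$ copies of $T[1]$. Since $\Y$ is a semibrick pair, \eqref{eq:CB} gives $e_j=([T],[Y_j])$, both when $Y_j$ is a module and when it is a shifted module. Therefore
\[[E_{Y_j}]=[Y_j]-([T],[Y_j])[T]=u\alpha_j-(\alpha_i,\alpha_j)u\alpha_i=us_i\alpha_j=w\alpha_j.\]
By Lemma~\ref{lem:mut}(2) and (4), the collection $\mu_\Z(\Y)$ has the required properties.
\end{proof}

Call a semibrick pair \emph{critical} if it is not completable but all of its proper subsets are.

\begin{prop}\label{prop:critical}
If $n\geq3$, then $\Pi$ has a critical semibrick pair with $n-1$ elements.
\end{prop}

\begin{proof}
\emph{Step 1: the construction.} Choose a leaf $a$ of $\Delta$ such that $\Delta'=\Delta\setminus\{a\}$ has type $A_{n-1}$. In type A take an endpoint, and in types D and E take a leaf adjacent to the branch vertex. Let $b$ be the neighbor of $a$, and put $J=\Delta\setminus\{a,b\}$. The positive roots supported on $\Delta'$ are the sums $\beta_I=\sum_{j\in I}\alpha_j$ over the nonempty intervals $I$ of the path $\Delta'$.

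Define a linear form $h$ by $h(\alpha_a)=1$, $h(\alpha_b)=n-\frac52$, and $h(\alpha_j)=-1$ for $j\in J$. If $b\in I$, then $h(\beta_I)=n-|I|-\frac32$. A small generic perturbation of $h$ determines a positive system of roots, and some $w\in W$ carries this system to the standard one. Then $w\alpha_a$ is positive, $w\alpha_j$ is negative for $j\in J$, and
\begin{equation}\label{eq:sign}
\text{for each interval $I$ containing $b$,}\qquad w\beta_I\text{ is positive}\iff I\neq\Delta'.
\end{equation}
Since $n\geq3$, it follows that $w\alpha_b$ is positive. So the collection of Lemma~\ref{lem:weyl} has the form
\[\Y=\{A,B\}\sqcup\{T_j[1]:j\in J\},\qquad [A]=w\alpha_a,\quad[B]=w\alpha_b,\quad[T_j]=-w\alpha_j,\]
where $A$, $B$, and the $T_j$ are modules. The vertex $a$ is adjacent only to $b$, so \eqref{eq:CB} gives
\[\dim\Ext^1_\Pi(A,B)=1,\qquad\Hom_\Pi(T_j,A)=0\quad(j\in J).\]

Let $B\hookrightarrow M\twoheadrightarrow A$ be a nonsplit extension. In the wide subcategory $\Filt\{A,B\}$, the object $M$ is uniserial with two distinct composition factors, so it is a brick. The groups $\Hom_\Pi(M,T_j)$ and $\Ext^1_\Pi(M,T_j)$ vanish, as they do for $A$ and $B$. Thus
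\[\X=\{M\}\sqcup\{T_j[1]:j\in J\}\]
is a semibrick pair with $n-1$ elements.

\emph{Step 2: mutations of $\Y$.} Let $J'\subseteq J$, and mutate $\Y$ at $\Z=\{T_j[1]:j\in J'\}$. By Lemma~\ref{lem:mut}(1), $R_A=0$, and so $E_A=A$. The 2-term collection $\mu_\Z(\Y)$ therefore contains $A$, $E_B$, and the modules $T_j$ for $j\in J'$. Here $E_B$ is the cone of a map $g:N\to B$ with $N\in\Filt\{T_j:j\in J'\}$.

The object $E_B$ is a module or a shifted module, and $\End(E_B)=K$. Hence $0<([E_B],[E_B])\leq2$ by \eqref{eq:CB}, and $[E_B]$ is a root. Moreover,
\[[E_B]=[B]-[N]=w\Big(\alpha_b+\sum_{j\in J'}c_j\alpha_j\Big)\]
for some integers $c_j\geq0$. So $[E_B]=w\beta_I$ for an interval $I$ with $b\in I\subseteq J'\cup\{b\}$. By \eqref{eq:sign} and Lemma~\ref{lem:mut}(4), the map $g$ is injective with cokernel $E_B$ if $I\neq\Delta'$, and it is surjective if $I=\Delta'$.

\emph{Step 3: $\X$ is not completable.} Take $J'=J$, and suppose $I\neq\Delta'$. Then some $j\in J\setminus I$ is adjacent to $I$, and $([E_B],[T_j])=-(\beta_I,\alpha_j)=1$. But $E_B$ and $T_j$ are distinct modules in $\mu_\Z(\Y)$, so there are no nonzero maps between them. Now \eqref{eq:CB} gives $\dim\Ext^1_\Pi(E_B,T_j)=-1$, which is absurd.

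Hence $I=\Delta'$ and $g$ is surjective. Then $B$ is the image of the composite $N\to B\hookrightarrow M$, and $A$ is its cokernel. So $\W(\X)$ contains $A$, $B$, and all of the $T_j$. Their classes are linearly independent, and thus $\rk\,\W(\X)\geq n>|\X|$. By Proposition~\ref{prop:rank}, $\X$ is not completable.

\emph{Step 4: proper subsets of $\X$ are completable.} Subsets which omit $M$ are completable by Theorem~\ref{thm:finite}(1). Consider $\X'=\{M\}\sqcup\{T_j[1]:j\in J'\}$ with $J'\subsetneq J$. Then $I\neq\Delta'$ in Step 2. So we may regard $N$ as a submodule of $B$, and $\{A,B/N\}\cup\{T_j:j\in J'\}$ is a semibrick.

Since $\Ext^1_\Pi(A,N)=0$, the map $\Ext^1_\Pi(A,B)\to\Ext^1_\Pi(A,B/N)$ is injective. The sequence $B/N\hookrightarrow M/N\twoheadrightarrow A$ is therefore nonsplit, and $M/N$ is a brick as in Step 1. It follows that $\{M/N\}\cup\{T_j:j\in J'\}$ is a semibrick. The wide subcategory it generates has rank $|\X'|$ and contains $N$, hence also $M$. By Corollary~\ref{cor:one}, $\X'$ is completable.
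\end{proof}

\begin{thm}[Theorem~\ref{C}]\label{thm:preproj}
The algebra $\Pi$ has a critical semibrick pair with $r$ elements if and only if $2\leq r\leq n-1$. Hence, for $k\geq1$, it has the $k$-wise completability property if and only if $k\geq n-1$.
\end{thm}

\begin{proof}
A critical pair has at least $2$ elements by Theorem~\ref{thm:finite}(1), and at most $n-1$ by Corollary~\ref{cor:main}. Conversely, let $2\leq r\leq n-1$, and choose a connected subdiagram of $\Delta$ with $r+1$ vertices. The modules supported on it form a wide subcategory, which is equivalent to the module category of the preprojective algebra of the subdiagram. Proposition~\ref{prop:critical} gives a critical pair of size $r$ there, and this pair is critical over $\Pi$ by Theorem~\ref{thm:finite}(3). Finally, all semibrick pairs over $\Pi$ are finite, so the $k$-wise property holds exactly when no critical pair has more than $k$ elements.
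\end{proof}

\section{Semibrick pairs of full rank}\label{sec:full}

In this section we prove Theorem~\ref{Dthm}. Modules over a bound quiver algebra are viewed as representations of the bound quiver.

\subsection{A family of string algebras}

\begin{define}\label{def:pq}
Let $p\geq2$ and $q\geq1$. Call the integers $1,\ldots,pq+p-1$ \emph{positions}, and call the positions $p,2p,\ldots,qp$ \emph{special}. Form a quiver with one vertex $x$ at each nonspecial position $x$, and with two vertices $x^+$ and $x^-$ at each special position $x$. The arrows are
\begin{itemize}
\item $x\to x+1$ and $x+1\to x$, when $x$ and $x+1$ are both nonspecial positions;
\item $x^+\to y$ and $y\to x^-$, when $x$ is special and $y\in\{x-1,x+1\}$.
\end{itemize}
Let $\Lambda_{p,q}$ be the quotient of the path algebra by the ideal generated by
\begin{enumerate}
\item[(R1)] the paths of length two whose two ends have the same position, and
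\item[(R2)] the paths from a source $x^+$ to a sink $y^-$.
\end{enumerate}
\end{define}

\begin{lem}\label{lem:repfin}
$\Lambda_{p,q}$ is a representation-finite string algebra of rank $pq+p+q-1$. In particular, it is $\tau$-tilting finite.
\end{lem}

\begin{proof}
Each arrow changes the position by one. On each of its two sides, a vertex at a special position meets exactly one arrow. On each side, a vertex at a nonspecial position meets either no arrows, or one incoming and one outgoing arrow whose composite is a relation (R1). So the relations are monomial, at most two arrows enter or leave each vertex, and each arrow has at most one nonzero continuation at each end.

The same description shows that a reduced walk which steps to an adjacent position and immediately steps back traverses a relation (R1) or its inverse. The position is therefore strictly monotone along every string, and in particular along every nonzero path. Thus $\Lambda_{p,q}$ is a finite-dimensional string algebra with finitely many strings and no bands. It is representation-finite by Butler and Ringel's classification \cite{BR} of the indecomposable modules as string and band modules.
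\end{proof}

Call an interval $I$ of positions \emph{pointed} if it contains exactly one special position $x$. For such an interval, let $S_I$ be the string module with a copy of $K$ at $x^+$ and at each nonspecial position of $I$. The arrows between these vertices which point away from $x$ act as the identity, and all other arrows act as zero. Define $T_I$ in the same way, using $x^-$ and the arrows which point towards $x$. Then $S_I$ has simple top at $x^+$, and $T_I$ has simple socle at $x^-$.

\begin{lem}\label{lem:antichain}
Let $\mathcal{I}$ and $\mathcal{J}$ be sets of pointed intervals, each of which is an antichain under inclusion. Then $\{S_I:I\in\mathcal{I}\}\sqcup\{T_J[1]:J\in\mathcal{J}\}$ is a semibrick pair for $\Lambda_{p,q}$.
\end{lem}

\begin{proof}
Let $x$ be the special position of $I$. The module $S_I$ is generated by its one-dimensional space at $x^+$, so $\End(S_I)=K$. A nonzero map $S_I\to S_{I'}$ is nonzero at $x^+$. Then $x$ is also the special position of $I'$, so the map is surjective and $I'\subseteq I$. Hence the $S_I$ with $I\in\mathcal I$ form a semibrick. Dually, so do the $T_J$ with $J\in\mathcal{J}$.

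Let $\Omega\hookrightarrow P\twoheadrightarrow S_I$ be exact, with $P$ the indecomposable projective at $x^+$. By (R2), $P$ vanishes at every sink $y^-$, and hence so do $\Omega$ and $S_I$. Every nonzero submodule of $T_J$ is nonzero at such a sink. Therefore $\Hom(S_I,T_J)=0=\Hom(\Omega,T_J)$, and the second equality gives $\Ext^1(S_I,T_J)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Dthm}}

\begin{thm}[Theorem~\ref{Dthm}, Part 1]\label{thm:counter}
Let $d,u\geq2$ and let $\Lambda=\Lambda_{2,1}\times K^{d+u-4}$. This is a representation-finite gentle algebra of rank $d+u$. It has a non-completable semibrick pair $\X=\D\sqcup\U[1]$ with $|\D|=d$, $|\U|=u$, and $\W(\X)=\mods\Lambda$. Thus \textup{(C1)} and \textup{(C2)} are false.
\end{thm}

\begin{proof}
The algebra $\Lambda_{2,1}$ is given by the quiver
\[
\begin{tikzcd}[row sep=tiny]
&1\arrow[dr]&\\
2^+\arrow[ur]\arrow[dr]&&2^-\\
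&3\arrow[ur]&
\end{tikzcd}
\]
with both paths of length two equal to zero, so it is gentle. By Lemma~\ref{lem:antichain}, it has the semibrick pair
\[\{S_{[1,2]},S_{[2,3]}\}\sqcup\{T_{[1,2]}[1],T_{[2,3]}[1]\}.\]
Form $\X$ by adjoining $d-2$ of the simple $K^{d+u-4}$-modules, together with the shifts of the other $u-2$. Then $|\X|=\rk(\Lambda)$, so $\X$ is completable only if it is itself a simple minded collection. This is ruled out by Theorem~\ref{thm:KY}(1) and the linear relation
\[[S_{[1,2]}]-[T_{[1,2]}]=[S_{[2,3]}]-[T_{[2,3]}].\]

There is a map $T_{[1,2]}\to S_{[1,2]}$ whose kernel, image, and cokernel are the simple modules at $2^-$, $1$, and $2^+$. There is also a map $T_{[2,3]}\to S_{[2,3]}$ whose image is the simple module at $3$. So $\W(\X)$ contains every simple module, and it equals $\mods\Lambda$.
\end{proof}

By Corollary~\ref{cor:one}, the condition $d,u\geq2$ cannot be relaxed. The next example shows that the failure is not only a matter of linear dependence.

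\begin{ex}\label{ex:basis}
The algebra $\Lambda_{3,2}$ has rank $10$, with positions $1,\ldots,8$, of which $3$ and $6$ are special. Let $\X$ be the semibrick pair of size $10$ given by Lemma~\ref{lem:antichain} for
\[\mathcal{I}=\{[x,x+2]:1\leq x\leq6\},\qquad\mathcal{J}=\{[2,3],[3,5],[4,6],[6,7]\}.\]
Let $e_v$ be the image of the simple module at $v$ in the quotient of $K_0(\mods\Lambda_{3,2})$ by the classes of the objects of $\X$. Comparing consecutive members of $\mathcal{I}$ gives $e_1=e_4=e_7$, $e_2=e_5=e_8$, and $e_{3^+}=e_{6^+}=-e_1-e_2$. The members of $\mathcal{J}$ give
\[-e_{3^-}=e_2=e_4+e_5,\qquad -e_{6^-}=e_7=e_4+e_5.\]
Hence $e_4=e_5=0$, and then every $e_v$ is zero. So the ten classes form a $\mathbb{Z}$-basis of the Grothendieck group. In particular $\rk\,\W(\X)\geq 10$, and equality holds by Theorem~\ref{thm:finite}(1).

There is a map $T_{[2,3]}\to S_{[2,4]}$ whose image is the simple module at $2$. Its kernel, image, and cokernel are nonzero and have disjoint supports. The subset $\{S_{[2,4]},T_{[2,3]}[1]\}$ of $\X$ therefore generates a wide subcategory of rank at least $3$. By Proposition~\ref{prop:rank}, $\X$ is not completable.
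\end{ex}

\begin{thm}[Theorem~\ref{Dthm}, Part 2]\label{thm:size}
The algebra $\Lambda_{p,q}$ has a semibrick pair of size
\[2pq=\rk(\Lambda_{p,q})+(p-1)(q-1).\]
For $n\geq4$, we have $2n-5\sqrt n\leq s(n)\leq2n-4$.
\end{thm}

\begin{proof}
The $pq$ intervals $[x,x+p-1]$ with $1\leq x\leq pq$ are pointed and form an antichain. Taking this antichain for both $\mathcal{I}$ and $\mathcal{J}$ in Lemma~\ref{lem:antichain} proves the first statement.

The upper bound on $s(n)$ is Corollary~\ref{cor:upper}. For the lower bound, let $p=\lfloor\sqrt n\rfloor\geq 2$, and let $q$ be the largest integer with $(p+1)(q+1)-2\leq n$. Then $q\geq1$, since $2p\leq n$. Also $q\leq\sqrt n$, since $q+1\leq(n+2)/\sqrt n\leq\sqrt n+1$. The algebra $\Lambda_{p,q}$ has rank $(p+1)(q+1)-2=n-r$ for some $0\leq r\leq p$. So $\Lambda_{p,q}\times K^r$ is representation-finite of rank $n$. Adjoining the $r$ new simple modules to the pair above gives a semibrick pair of size
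\[2pq+r=2n-r-2p-2q+2\geq2n-5\sqrt n.\qedhere\]
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

Theorem~\ref{thm:counter} shows that silting-discreteness cannot be weakened to $\tau$-tilting finiteness in the full rank theorem of Hara and Wemyss \cite[Corollary~6.13]{HW}. It would be interesting to describe the $\tau$-tilting finite algebras which do satisfy (C1). We also do not know the exact value of $s(n)$, or whether $2n-s(n)$ is unbounded.

Theorem~\ref{A} holds for every algebra, but our proof of Theorem~\ref{B} uses $\tau$-tilting finiteness to pass between $\mods\Lambda$ and its wide subcategories. We do not know whether Theorem~\ref{B} extends to all finite-dimensional algebras when the categories $\W(\{X_1,\ldots,X_k\})$ are required to be $\tau$-perpendicular in the sense of \cite{jasso}.

\end{document}
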